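# Simple polytopes are moment polytopes: a proof by polar coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prato proved that every simple convex polytope, rational or not, is the moment image of an effective Hamiltonian quasitorus action on a compact symplectic quasifold of twice its dimension. We give a short proof that uses neither symplectic reduction nor the slice theorem. There is one chart for each point of the polytope. The charts at two points intersect in the chart at their midpoint, and every change of charts lifts to an identity map. The proof applies to every choice of normals and quasilattice, and it produces the same spaces as Prato's construction.

## 1. Introduction

### The theorem

Let $V$ be a real vector space of dimension $n$. A *quasilattice* $Q\subset V$ is a finitely generated subgroup that spans $V$. The group $D=V/Q$ is a *quasitorus*, with quasi-Lie algebra $V$. Consider a polyhedron

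$$
\Delta=\{\mu\in V^*:\ell_1(\mu)\ge0,\dots,\ell_d(\mu)\ge 0\},\qquad \ell_j(\mu)=\langle\mu,X_j\rangle-\lambda_j,
$$

with nonempty interior $\Delta^\circ$. For $\mu\in\Delta$ put $I(\mu)=\{j:\ell_j(\mu)=0\}$. We assume:

**(S)** For each $\mu\in\Delta$, the vectors $X_j$, $j\in I(\mu)$, are linearly independent.

In particular, $I(\mu)$ is empty exactly when $\mu\in\Delta^\circ$.

**Theorem.** *Assume (S), and let $Q$ be any quasilattice containing $X_1,\dots,X_d$. There is a connected $2n$-dimensional symplectic quasifold $M$ with an effective Hamiltonian action of $D=V/Q$ whose moment mapping $\Phi$ has image $\Delta$. The fibres of $\Phi$ are the $D$-orbits. If $\Delta$ is a polytope, then $M$ is compact.*

A simple polytope, written with one inequality for each facet, satisfies (S). Indeed, the normals at a vertex form a basis [Z, §2.5], and each $I(\mu)$ is contained in $I(v)$ for some vertex $v$. One can then always take $Q=\sum_j\mathbb ZX_j$. So the Theorem contains Prato's main theorem [P, Theorem 3.3], with the whole family of choices allowed there.

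### Previous proofs

Delzant [D] proved the case of manifolds, and Lerman and Tolman [LT] that of orbifolds. Prato follows their method and reduces $\mathbb C^d$ by a subgroup $N\subset T^d$, which in general is not closed. She shows that $T^d/N$ is a quasitorus [P, Proposition 2.5]. She then uses the slice theorem to prove a reduction theorem for such subgroups [P, Theorem 3.1], leaving the compatibility of the charts to the reader.

The most elementary treatment I know is that of Battaglia and Prato, who cover the same quotient by explicit slices, one for each vertex ([BP1, Theorem 3.2], recalled in [BP3, §1]). They extend the result to pointed polyhedra in [BP2]. There are also versions for presymplectic manifolds [RZ] and for stacks [H], and an algebraic counterpart obtained by gluing affine pieces [BP4]. Every proof of the nonrational symplectic theorem known to me goes through Delzant's construction.

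### What is borrowed and what is new

In the rational case, it is classical to describe a toric space as a polytope times a torus, collapsed over the faces [DJ]. The symplectic structure on this space is usually obtained by cutting, which is again a reduction [L, MS, KL]. Poddar and Sarkar [PS, §2.1] put orbifold charts on it using the lattice spanned by the normals at a vertex, and they compare these through auxiliary charts at the faces. Duistermaat and Pelayo [DP] compute the Darboux charts at the vertices of a Delzant manifold and their transition maps. I borrow the collapsed space and the vertex charts from these sources.

The new contribution is the proof, which rests on the choice of charts at the other faces. At a face of codimension $k$, we divide $V$ only by the rank $k$ group generated by the normals to that face. This needs no rationality. It makes every chart contractible, and the universal cover of an overlap is then another chart of the same family. Compatibility, which is the delicate part of the definition of a quasifold, reduces to the fact that polar coordinates cover $\mathbb C\setminus\{0\}$.

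The proof therefore dispenses with $\mathbb C^d$, the group $N$, the regularity of a level set, slices, the descent of the symplectic form, and transition formulas between vertices. It is contained in Section 3 and takes only definitions from [P]. Prato's general reduction theorem is neither used nor reproved.

## 2. Definitions

We use the definitions of [P, §§1–2].

A *model* is a quotient $W/\Gamma$, where $W$ is a connected, simply connected manifold and $\Gamma$ is a discrete group acting smoothly. The set where $\Gamma$ acts freely must be connected and dense. The action need not be proper. A *chart* on a topological space $M$ is a homeomorphism from a model onto an open subset of $M$, with $W$ open in Euclidean space.

An open subset of $W/\Gamma$ with connected preimage $W'\subset W$ is regarded as a model by taking the universal cover of $W'$, together with the group of all lifts of elements of $\Gamma$ [P, Remark 1.2; BP1, §1]. Two overlapping charts are *compatible* if their overlap is a model in this way in both, and the change of charts lifts to a diffeomorphism of the two universal covers.

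A cover by pairwise compatible charts, enlarged to a maximal such family, makes $M$ a *quasifold*. Quasifolds, including compact ones, need not be Hausdorff. Forms and smooth maps need only be given in charts that cover $M$ [P, Definitions 1.14 and 1.15].

A *symplectic form* is a $\Gamma$-invariant symplectic form on each $W$, such that the lifted changes of charts match these forms. A continuous map is *smooth* if it has smooth lifts in charts. In particular, a continuous action of $D$ is smooth if it lifts to smooth actions $V\times W\to W$. These lifts define the fundamental vector fields $X_M$, for $X\in V$.

The action is *Hamiltonian* if it preserves the symplectic form $\omega$ and there is a smooth invariant *moment mapping* $\Phi:M\to V^*$ with $\iota(X_M)\omega=d\langle\Phi,X\rangle$ for all $X\in V$.

## 3. Proof of the Theorem

### Step 1. The space

For $\mu\in\Delta$, let $V_\mu$ be the real span and $L_\mu$ the integer span of the $X_j$ with $j\in I(\mu)$. Define, with the quotient topology,

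$$
M=(\Delta\times V)/\!\sim,\qquad (\mu,x)\sim(\mu,y)\iff x-y\in V_\mu+Q .
$$

Let $D$ act by translating $x$, and put $\Phi[\mu,x]=\mu$. Then $\Phi$ is continuous, its image is $\Delta$, and its fibres are the orbits. The action is free over $\Delta^\circ$, hence effective.

The space $M$ is connected because $\Delta\times V$ is. It is also the image of $\Delta\times B$, where $B$ is the closed parallelepiped spanned by a basis of $V$ contained in $Q$. So $M$ is compact if $\Delta$ is.

For $a\in\Delta$ put

$$
\Delta_a=\{\mu\in\Delta:\ell_j(\mu)>0\text{ for all }j\notin I(a)\}.
$$

This set is convex and open in $\Delta$, and it contains $a$ and $\Delta^\circ$. The open sets $U_a=\Phi^{-1}(\Delta_a)$ cover $M$.

Now repeat the definition of $M$ over $\Delta_a$, with $L_a$ in place of $Q$:

$$
W_a=(\Delta_a\times V)/\!\sim_a,\qquad (\mu,x)\sim_a(\mu,y)\iff x-y\in V_\mu+L_a .
$$

The group $V$ acts on $W_a$ by translation, and $L_a\subset Q$ acts trivially. So $\Gamma_a=Q/L_a$, with the discrete topology, acts on $W_a$. As topological spaces,

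$$
W_a/\Gamma_a=U_a, \tag{1}
$$

because both sides are the quotient by $\sim$ of the open saturated set $\Delta_a\times V$. These will be our charts.

### Step 2. Polar coordinates

A *frame at $a$* is a system of affine coordinates $r_1,\dots,r_n$ on $V^*$ that includes the functions $\ell_j$, $j\in I(a)$. Frames exist by (S). Number the coordinates so that these $\ell_j$ are $r_1,\dots,r_k$.

The linear parts of the $r_h$ form a basis $E_1,\dots,E_n$ of $V$, and $E_1,\dots,E_k$ generate $L_a$. Write $x=\sum_h\theta_h(x)E_h$. Define $F:\Delta_a\times V\to\mathbb C^k\times\mathbb R^{2(n-k)}$ by

$$
F=(z_1,\dots,z_k;\ r_{k+1},\theta_{k+1},\dots,r_n,\theta_n),\qquad z_h=\sqrt{r_h(\mu)}\,e^{2\pi i\theta_h(x)} .
$$

**Lemma.** *The map $F$ induces a homeomorphism of $W_a$ onto a contractible open set. The resulting smooth structure on $W_a$ does not depend on the frame.*

*Proof.* Let $m:\mathbb C^k\times\mathbb R^{2(n-k)}\to V^*$ be the smooth map whose components in the frame are

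$$
(|z_1|^2,\dots,|z_k|^2,r_{k+1},\dots,r_n).
$$

Then $m(F(\mu,x))=\mu$. The image of $F$ is the open set

$$
O=m^{-1}(\Delta_a)=\{\ell_j\circ m>0\text{ for all }j\notin I(a)\}.
$$

We have $F(\mu,x)=F(\mu,y)$ exactly when $\theta_h(x-y)$ is zero for $h>k$, and is an integer for those $h\le k$ with $r_h(\mu)>0$. Since $I(\mu)\subset I(a)$, this says that $x-y\in V_\mu+L_a$.

The map $F$ first reduces $\theta_1,\dots,\theta_k$ modulo $1$, which is an open surjection. It then applies a continuous surjection $\Delta_a\times(\mathbb R/\mathbb Z)^k\times\mathbb R^{n-k}\to O$. This second map is proper, hence closed, because the torus is compact and the other variables are continuous functions on $O$. So $F$ is a quotient map onto $O$, and $W_a\cong O$.

For $0\le t\le1$, the map

$$
(z;\,r,\theta)\mapsto\bigl(\sqrt t\,z;\ tr+(1-t)r(a),\ t\theta\bigr)
$$

replaces $m$ by $tm+(1-t)a$. Since $\Delta_a$ is convex, these maps contract $O$ within itself to a point.

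Finally, take a second frame at $a$, numbered so that $r'_h=r_h$ for $h\le k$. Each linear form $f_h=\theta'_h-\theta_h$ vanishes on $E_1,\dots,E_k$, so it is a linear combination of $\theta_{k+1},\dots,\theta_n$. The new coordinates are $z_he^{2\pi if_h}$ for $h\le k$, and $r'_h\circ m$ and $\theta_h+f_h$ for $h>k$. All are smooth on $O$. By symmetry, the two smooth structures agree. $\square$

In these coordinates, $X\in V$ multiplies $z_h$ by $e^{2\pi i\theta_h(X)}$ for $h\le k$ and adds $\theta_h(X)$ to $\theta_h$ for $h>k$. So the action $V\times W_a\to W_a$ is smooth.

Polar coordinates are regular away from the origin, and $\Delta^\circ$ is dense in $\Delta_a$. This gives:

$(*)$ *The projection $p_a:\Delta^\circ\times V\to W_a$ is a $V$-equivariant local diffeomorphism with connected, dense image.*

The group $\Gamma_a$ acts freely on this image, because $V_\mu=0$ for $\mu\in\Delta^\circ$. Any set containing a connected dense set is itself connected and dense. Thus $W_a/\Gamma_a$ is a model, and (1), with a frame fixed for each $a$, is a chart of dimension $2n$.

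### Step 3. Two charts meet in the chart at the midpoint

Let $a,b\in\Delta$ and $c=(a+b)/2$. The $\ell_j$ are affine and nonnegative on $\Delta$, so

$$
I(c)=I(a)\cap I(b),\qquad \Delta_c=\Delta_a\cap\Delta_b,\qquad U_c=U_a\cap U_b .
$$

Let $W'_a\subset W_a$ be the preimage of $U_c$. Since $L_c\subset L_a$, there is a $V$-equivariant surjection

$$
\kappa:W_c\to W'_a,\qquad[\mu,x]\mapsto[\mu,x].
$$

A frame at $a$ is also a frame at $c$, and by the Lemma we may use it on both sides. Then $\kappa$ replaces the pair $(r_h,\theta_h)$ by $\sqrt{r_h}\,e^{2\pi i\theta_h}$ whenever $r_h$ is one of the $\ell_j$ with $j\in I(a)\setminus I(c)$. It leaves the other coordinates unchanged.

These $r_h$ are positive on $\Delta_c$, and both $W_c$ and $W'_a$ are defined by the sole condition $\mu\in\Delta_c$. So $\kappa$ is the restriction, over $W'_a$, of a product of identity maps and polar coverings $(0,\infty)\times\mathbb R\to\mathbb C\setminus\{0\}$. It is therefore a smooth covering, with deck group $L_a/L_c$. Since $W_c$ is contractible, $W'_a$ is connected and $\kappa$ is its universal cover.

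Translation by $q\in Q$ on $W_c$ lifts translation by $q$ on $W'_a$. Any other lift differs from this one by a deck transformation. So the group of all lifts of elements of $\Gamma_a$ is $Q/L_c=\Gamma_c$.

The model that the chart at $a$ induces on $U_a\cap U_b$ is thus $W_c/\Gamma_c$, mapped to $M$ by (1). By symmetry, the chart at $b$ induces the same model with the same map to $M$. Hence **the change of charts lifts to the identity of $W_c$**, and $M$ is a quasifold.

### Step 4. The symplectic form and the moment mapping

The space $V^*\times V$ carries the constant symplectic form

$$
\Omega\bigl((\alpha,X),(\beta,Y)\bigr)=\langle\beta,X\rangle-\langle\alpha,Y\rangle .
$$

It is invariant under translations and satisfies $\iota\bigl((0,X)\bigr)\Omega=d\langle\mu,X\rangle$. In every frame it equals $\sum_hd\theta_h\wedge dr_h$.

Give $W_a$ the standard symplectic form

$$
\omega_a=\frac1{2\pi i}\sum_{h\le k}dz_h\wedge d\bar z_h+\sum_{h>k}d\theta_h\wedge dr_h .
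$$

For $z=\sqrt r\,e^{2\pi i\theta}$ with $r>0$, we have $dz\wedge d\bar z=2\pi i\,d\theta\wedge dr$. Hence $p_a^*\omega_a=\Omega$.

By $(*)$, an identity between smooth forms on a chart can be checked after pulling back to $\Delta^\circ\times V$. Since $\kappa\circ p_c=p_a$, the properties of $\Omega$ give

$$
\omega_a\text{ is }V\text{-invariant},\qquad \kappa^*\omega_a=\omega_c,\qquad \iota(X_{W_a})\,\omega_a=d\langle m,X\rangle . \tag{2}
$$

So $\omega_a$ is $\Gamma_a$-invariant, and $\omega_a$ and $\omega_b$ both lift to $\omega_c$ on the overlap. The $\omega_a$ therefore define a symplectic form on $M$.

The map $V\times W_a\to D\times U_a$ is a product of continuous open surjections, hence a quotient map. The smooth actions $V\times W_a\to W_a$ therefore show that the action of $D$ on $M$ is continuous and smooth. The map $\Phi$ is smooth because it lifts to $m$. By (2), the action is Hamiltonian with moment mapping $\Phi$. Together with Step 1, this proves the Theorem. $\blacksquare$

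## 4. These are Prato's spaces

This section is not needed for the Theorem. It shows that the shorter construction gives the same objects.

Let $\Delta$ be a polytope. Define the surjection $\pi:\mathbb R^d\to V$ by $\pi(u)=\sum_ju_jX_j$, and put $N=\pi^{-1}(Q)/\mathbb Z^d\subset T^d$. Prato's space is $Z/N$, where $Z$ consists of the $z\in\mathbb C^d$ for which $(|z_j|^2+\lambda_j)_j$ annihilates $\ker\pi$. Equivalently, $|z_j|^2=\ell_j(\mu)$ for all $j$, for a unique $\mu\in\Delta$.

Her moment mapping is $[z]\mapsto\mu$, and the action is that of $T^d/N\cong D$. The symplectic form is induced by $\omega_0=\frac1{2\pi i}\sum_jdz_j\wedge d\bar z_j$.

**Proposition.** *Give $Z/N$ its standard atlas of vertex charts [BP3, §1]. Then*

$$
[\mu,\pi(u)]\longmapsto\Bigl[\sqrt{\ell_1(\mu)}\,e^{2\pi iu_1}:\dots:\sqrt{\ell_d(\mu)}\,e^{2\pi iu_d}\Bigr]
$$

*is a $D$-equivariant symplectomorphism $M\to Z/N$ that intertwines the moment mappings.*

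*Proof.* The two sides of the formula define maps from $\Delta\times\mathbb R^d$ onto $M$ and onto $Z/N$. The first is a quotient map because $\pi$ is open. The second is the composite

$$
\Delta\times\mathbb R^d\to\Delta\times T^d\to Z\to Z/N.
$$

It is a quotient map because the middle arrow is a continuous surjection of compact Hausdorff spaces.

Both maps identify $(\mu,u)$ with $(\mu',u')$ exactly when $\mu=\mu'$ and $u-u'\in\pi^{-1}(Q)+\mathbb R^{I(\mu)}$. So the formula defines a homeomorphism. It is equivariant and preserves $\mu$.

The charts at the vertices cover $M$. At a vertex $v$, the frame consists of the $\ell_j$ with $j\in I(v)$. Thus $W_v\subset\mathbb C^{I(v)}$, and $\Gamma_v=Q/L_v$ acts as $N\cap T^{I(v)}$. The homeomorphism carries our chart to $z\mapsto[\sigma(z)]$, where $\sigma:W_v\to Z$ appends the positive coordinates $\sqrt{\ell_j(m(z))}$ for $j\notin I(v)$. This is exactly the vertex chart of [BP3, §1]. The appended coordinates are real, so $\sigma^*\omega_0=\omega_v$. $\square$

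**Example.** Take $\Delta=[0,1]$, $\ell_1=s\mu$, $\ell_2=t(1-\mu)$ and $Q=s\mathbb Z+t\mathbb Z$, with $s,t>0$. Then $W_0$ and $W_1$ are discs, with coordinates

$$
z=\sqrt{s\mu}\,e^{2\pi ix/s},\qquad w=\sqrt{t(1-\mu)}\,e^{-2\pi ix/t}.
$$

The midpoint chart $W_{1/2}$ is the strip $(0,1)\times\mathbb R$ with coordinates $(\mu,x)$. It is the universal cover of both punctured discs. Eliminating $(\mu,x)$ gives the change of charts of Prato's quasisphere [P, Example 1.13].

## References

[BP1] F. Battaglia and E. Prato, *Generalized toric varieties for simple nonrational convex polytopes*, Int. Math. Res. Not. (2001), 1315–1337; arXiv:math/0004066.

[BP2] F. Battaglia and E. Prato, *Nonrational symplectic toric cuts*, arXiv:1606.00610.

[BP3] F. Battaglia and E. Prato, *Nonrational symplectic toric reduction*, arXiv:1806.10431.

[BP4] F. Battaglia and E. Prato, *Algebraic toric quasifolds*, arXiv:2604.15192.

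[D] T. Delzant, *Hamiltoniens périodiques et images convexes de l'application moment*, Bull. Soc. Math. France 116 (1988), 315–339.

[DJ] M. Davis and T. Januszkiewicz, *Convex polytopes, Coxeter orbifolds and torus actions*, Duke Math. J. 62 (1991), 417–451.

[DP] J. J. Duistermaat and A. Pelayo, *Reduced phase space and toric variety coordinatizations of Delzant spaces*, arXiv:0704.0430.

[H] B. Hoffman, *Toric symplectic stacks*, arXiv:1903.05632.

[KL] Y. Karshon and E. Lerman, *Non-compact symplectic toric manifolds*, SIGMA 11 (2015), 055.

[L] E. Lerman, *Symplectic cuts*, Math. Res. Lett. 2 (1995), 247–258.

[LT] E. Lerman and S. Tolman, *Hamiltonian torus actions on symplectic orbifolds and toric varieties*, Trans. Amer. Math. Soc. 349 (1997), 4201–4230.

[MS] E. Meinrenken and R. Sjamaar, *Singular reduction and quantization*, arXiv:dg-ga/9707023.

[P] E. Prato, *Simple non-rational convex polytopes via symplectic geometry*, Topology 40 (2001), 961–975; arXiv:math/9904179.

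[PS] M. Poddar and S. Sarkar, *On quasitoric orbifolds*, arXiv:0809.3132.

[RZ] T. Ratiu and N. T. Zung, *Presymplectic convexity and (ir)rational polytopes*, J. Symplectic Geom. 17 (2019).

[Z] G. M. Ziegler, *Lectures on Polytopes*, Graduate Texts in Mathematics 152, Springer, 1995.
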